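\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bigo}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cin}{\chi_{\mathrm{in}}}
\newcommand{\cout}{\chi_{\mathrm{out}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\one}{\mathbf 1}

\title{Sharp expansions for evolution partial differential equations of arbitrary order on the half line with discontinuous data}
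\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand the solutions of linear evolution equations on the half line in special functions near discontinuities of the data and near the corner. The expansions hold to all orders, for every polynomial dispersion relation with imaginary part bounded above and for general boundary conditions. We determine the optimal error for piecewise Sobolev, H\"older and Besov data, and the smoothness at which the expansions fail. We also compute the corner profile in closed form. For the canonical problem its overshoot tends to $27.4\%$ as the order of the equation grows, about three times the Wilbraham--Gibbs value.
\end{abstract}

\section{Introduction}

The unified transform method (UTM) of Fokas \cite{Fokas,DTV} represents the solution of an initial-boundary value problem (IBVP) for
\begin{equation}\label{e:PDE}
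q_t+i\omega(-i\partial_x)q=0,\qquad x>0,\quad t>0,
\end{equation}
by contour integrals. Here $\omega$ is a polynomial of degree $n$. One use of such a representation is to describe the solution where it is not smooth. This happens at a jump of the initial condition (IC) and at a jump of a boundary condition (BC). It also happens at the corner $(x,t)=(0,0)$, unless the IC and the BCs satisfy a sequence of compatibility conditions. Flyer and Fornberg \cite{FF} studied corner singularities for two dispersive equations. On the whole line, Biondini and Trogdon \cite{BT} showed that a jump produces a Gibbs phenomenon, whose overshoot approaches the Wilbraham--Gibbs constant for large $n$.

The work closest to ours is that of Trogdon and Biondini \cite{TB}. They treat the linear Schr\"odinger equation ($\omega=k^2$), the Airy~1 equation ($\omega=-k^3$) and the Airy~2 equation ($\omega=k^3$), which require $N=1$, $1$ and $2$ BCs respectively. For piecewise Sobolev data they expand the solution about a boundary point $(\bar x,\bar t)$ in special functions, with errors of order up to $\rho^{N-1/2}$, where
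\begin{equation}\label{e:rho}
\rho=|x-\bar x|+|t-\bar t|^{1/n}.
\end{equation}
They indicate how further terms could be found, and note that other dispersion relations could be handled if well-posedness is assumed. They do not consider whether their errors are optimal.

Later work has gone mainly in two directions. The Sobolev theory of Holmer \cite{HolmerNLS,HolmerKdV} has been extended to families of higher-order equations (e.g., see \cite{HY,GK,XL}). For a number of specific equations with smooth data, the UTM formula has been used to find compatibility conditions under which the solution has limits at the corner \cite{CKS,COT,CMKFA,CKMO}. For parabolic equations with compatible data, H\"older estimates up to the corner are classical \cite{Solonnikov}. We know of no general expansion for discontinuous data.

In this work we give such an expansion and determine its accuracy. The data have $\sigma+1/p$ derivatives in $L^p$ between their jumps, where $\sigma>0$ and $1\le p\le\infty$. Thus $p=2$ includes Sobolev data and $p=\infty$ gives H\"older data. Put
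\begin{equation}\label{e:theta}
\theta=\begin{cases}\max(\frac12-\frac1p,0),&\text{if the leading coefficient of $\omega$ is real},\\ 0,&\text{otherwise},\end{cases}
\end{equation}
and
\begin{equation}\label{e:E}
\E(t)=\begin{cases}t^{\sigma/n},&\sigma>n\theta,\\ t^{\sigma/n}\log(1/t),&\sigma=n\theta,\\ t^{(\sigma-\theta)/(n-1)},&\sigma<n\theta.\end{cases}
\end{equation}
Our results are as follows.
\begin{enumerate}
\item[(i)] Let $\im\omega$ be bounded above on $\R$, and impose the correct number of independent constant-coefficient BCs of order less than $n$. If $\sigma>\theta$, the solution is a finite sum of special functions, one for each jump and each violated compatibility condition of order less than $\sigma$, plus a continuous remainder. The remainder has a Taylor expansion at every boundary point. At the corner the error is $\bigo(\rho^\sigma+\E(t))$ if short waves can travel towards the boundary, and $\bigo(\rho^\sigma)$ if they cannot (Theorem~\ref{t:main}). The errors of \cite{TB} correspond to $p=2$ and $\sigma=N-\frac12$.
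\item[(ii)] Both error terms are attained, including the logarithm. For $\sigma\le\theta$ the expansion fails at leading order (Theorem~\ref{t:sharp}).
\item[(iii)] The leading corner profile has an explicit Mellin transform. If the first $N$ derivatives are prescribed, it converges uniformly after rescaling to an integrated Airy function as $n\to\infty$. The limiting overshoot is $0.274\ldots$, against $0.089\ldots$ on the line (Theorem~\ref{t:gibbs}).
\end{enumerate}

We borrow several ideas. The removal of jumps by special functions is from \cite{BT,TB}. We solve the IBVP by a Laplace transform in time, as in \cite{BSZ}. This yields the existence and uniqueness that we need, for which we claim no novelty. Dyadic estimates involving the exponent $\frac12-\frac1p$ are classical for initial value problems \cite{BTW}, and focusing wave packets are the usual source of counterexamples to pointwise convergence \cite{DK}. The additional point here is to keep track, at each frequency, of which rays can connect the data to the point of observation.

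The paper is organized as follows. Section~\ref{s:prelim} introduces the solution formula, the classes of data and the special functions. Sections~\ref{s:zeroBC} and~\ref{s:zeroIC} estimate the solution with zero BCs and with zero IC, respectively. Section~\ref{s:main} combines these estimates to obtain the expansions, and Section~\ref{s:sharp} proves that they are optimal. Section~\ref{s:examples} discusses examples and the corner profile. The Appendix justifies the solution formula and the properties of the special functions.

\section{Preliminaries}\label{s:prelim}

\subsection{The IBVP}

Let $\omega(k)=\omega_nk^n+\cdots$ have complex coefficients and degree $n\ge2$, with $\im\omega$ bounded above on $\R$. The sign in \eqref{e:PDE} is such that the plane waves are $e^{ikx-i\omega(k)t}$. After rescaling time, $|\omega_n|=1$, and there are four cases:
\begin{center}
\begin{tabular}{lcccl}
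&$N$&$\cin$&$\cout$&example\\ \hline
$n$ even, $\im\omega_n<0$&$n/2$&0&0&heat\\
$n$ even, $\omega_n=\pm1$&$n/2$&1&1&linear Schr\"odinger\\
$n$ odd, $\omega_n=-1$&$(n-1)/2$&1&0&Airy 1\\
$n$ odd, $\omega_n=1$&$(n+1)/2$&0&1&Airy 2
\end{tabular}
\end{center}
For real $\omega_n$, the numbers $\cin$ and $\cout$ record whether the group velocity $n\omega_nk^{n-1}$ takes negative and positive values on $\R$. We supplement \eqref{e:PDE} with
\begin{equation}\label{e:data}
q(\cdot,0)=q_o,\qquad B_j(\partial_x)q(0,\cdot)=g_j,\quad j=0,\dots,N-1,
\end{equation}
where $B_j$ is a monic polynomial of degree $m_j$ and $0\le m_0<\dots<m_{N-1}<n$. Row reduction brings any $N$ independent constant-coefficient BCs of order less than $n$ to this form. The \emph{canonical} problem has $B_j(\partial_x)=\partial_x^j$. The \emph{principal} problem is obtained by keeping only the leading terms of $\omega$ and of each $B_j$.

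\subsection{Weak solutions and the solution formula}\label{s:formula}

\begin{definition}\label{d:weak}
Let $(1+x)^{-K}q_o\in L^2(\R^+)$ for some $K$, and let the $g_j$ be distributions supported in $[0,\infty)$. A \emph{weak solution} up to time $T\le\infty$ is a distribution $q$ on $\R^+\times(-\infty,T)$, zero for $t<0$, such that
\begin{itemize}
\item $q_t+i\omega(-i\partial_x)q=q_o(x)\delta(t)$,
\item for each $\phi\in C_c^\infty(-\infty,T)$ there is $K$ with $(1+x)^{-K}\phi(t)q\in L^2(\R^+;H^{-K}(\R))$, and
\item $B_j(\partial_x)q(0,\cdot)=g_j$ on $(-\infty,T)$.
\end{itemize}
\end{definition}

By the first two conditions, $\phi q$ solves an ODE of order $n$ in $x$ with values in a Sobolev space, so the traces in the third condition exist. The $L^2$ solutions used in \cite{TB} are weak solutions in this sense.

For $\im\tau>0$ the roots of $\omega_nz^n=\tau$ are $z_a=\zeta_a\tau^{1/n}$, with $\zeta_a=\zeta_1e^{2\pi i(a-1)/n}$. None is real, and we choose $\zeta_1$ so that those in the upper half plane are $z_1,\dots,z_N$. There is a convergent series $\kappa(z)=z+\kappa_0+\kappa_1z^{-1}+\cdots$ with $\omega(\kappa(z))=\omega_nz^n$ for large $z$. Fix a large $\gamma\ge1$ with $\gamma\ge1+\sup_\R\im\omega$. For $\im\tau\ge\gamma$ the roots of $\omega(k)=\tau$ are then $k_a=\kappa(z_a)$. They are never real, so $k_a$ lies in the same half plane as $z_a$.

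We have $B_j(ik_a)=(i\tau^{1/n})^{m_j}(\zeta_a^{m_j}+\bigo(\tau^{-1/n}))$. The determinant of $(\zeta_a^{m_j})_{a\le N,\,j<N}$ is a nonzero multiple of the Vandermonde determinant of the distinct numbers $e^{2\pi im_j/n}$. After increasing $\gamma$ we may therefore define $c_{aj}(\tau)$ and $R_{ab}(\tau)$, for $a\le N<b$, by
\[
\sum_{a\le N}B_{j'}(ik_a)c_{aj}=\delta_{jj'},\qquad R_{ab}=\sum_jc_{aj}\frac{B_j(ik_b)}{\omega'(k_b)}.
\]
By Cramer's rule,
\begin{equation}\label{e:symbols}
k_a-z_a,\quad \tau^{m_j/n}c_{aj},\quad \tau^{1-1/n}R_{ab}\quad\text{are analytic functions of $\tau^{-1/n}$ near $0$.}
\end{equation}
We extend $q_o$ by zero to $x<0$, and write $\hat f(k)=\int e^{-ikx}f(x)\,dx$ and $\tilde g(\tau)=\int e^{i\tau t}g(t)\,dt$.

\begin{proposition}\label{p:formula}
The IBVP \eqref{e:PDE}, \eqref{e:data} has exactly one weak solution up to any time $T$. If the $g_j$ are tempered, then $q=u+v+w$ for $t>0$, where
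\begin{align}
u&=\frac1{2\pi}\int_\R e^{ikx-i\omega(k)t}\hat q_o(k)\,dk,\label{e:u}\\
v&=\frac1{2\pi}\sum_{a\le N<b}\int_{\R+i\gamma}e^{ik_ax-i\tau t}R_{ab}(\tau)\hat q_o(k_b)\,d\tau,\label{e:v}\\
w&=\frac1{2\pi}\sum_{a\le N}\sum_j\int_{\R+i\gamma}e^{ik_ax-i\tau t}c_{aj}(\tau)\tilde g_j(\tau)\,d\tau,\label{e:w}
\end{align}
in the sense of distributions.
\end{proposition}

The proof is in Appendix~\ref{a:formula}. The substitution $\tau=\omega(k)$ turns this representation into the UTM formula. By uniqueness, the solution before time $T$ does not depend on later values of the $g_j$, so we may cut these off freely.

\subsection{Discontinuous data and compatibility conditions}

For $\alpha>-1$ let $\F^\alpha_p$ be the space of elements of the Besov space $B^{\alpha+1/p}_{p,\infty}(\R)$ that are supported in $[0,\infty)$. For $\alpha\ge0$ the function $x_+^\alpha$ is locally in $\F_p^\alpha$, for every $p$.

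\begin{assume}\label{as:data}
The data are \emph{of class $(\sigma,p)$}, where $\sigma>0$ and $1\le p\le\infty$. This means that there are finitely many points $0=x_0<x_1<\cdots$ and $0=t_0<t_1<\cdots$ such that
\[
q_o=\sum_{\nu\ge0}\sum_{\ell<\sigma}[q_o^{(\ell)}(x_\nu)]\frac{(x-x_\nu)_+^\ell}{\ell!}+f,\qquad
g_j=\sum_{\nu\ge0}\ \sum_{\ell:\,m_j+n\ell<\sigma}[g_j^{(\ell)}(t_\nu)]\frac{(t-t_\nu)_+^\ell}{\ell!}+h_j,
\]
where $\ell=0,1,\dots$, the brackets denote jumps, and
\begin{itemize}
\item $f$ is locally in $\F^\sigma_p$ and $h_j$ is locally in $\F_p^{(\sigma-m_j)/n}$,
\item for large $x$, $q_o$ is the sum of a polynomial and an element of $\F_2^\sigma$.
\end{itemize}
\end{assume}

For noninteger $\sigma$, the class $(\sigma,2)$ contains the data with $q_o$ piecewise $H^{\sigma+1/2}$ and $g_j$ piecewise $H^{(\sigma-m_j)/n+1/2}$. In particular the data of \cite{TB} are of class $(N-\frac12,2)$. The class $(\sigma,\infty)$ contains the data with $q_o$ piecewise $C^\sigma$ and compactly supported, and $g_j$ piecewise $C^{(\sigma-m_j)/n}$ (or merely bounded if $m_j\ge\sigma$). Since $\F_p^\alpha\subset\F_2^\alpha$ for $p<2$, we assume $p\ge2$ in the proofs of all upper bounds.

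For $m_j+n\ell<\sigma$, the compatibility condition of order $m_j+n\ell$ is $d_{j,\ell}=0$, where
\begin{equation}\label{e:defect}
d_{j,\ell}=g_j^{(\ell)}(0^+)-B_j(\partial_x)\bigl(-i\omega(-i\partial_x)\bigr)^\ell q_o(0^+).
\end{equation}
We also use the explicit solution
\[
P(x,t)=e^{-it\omega(-i\partial_x)}\sum_{\ell<\sigma}q_o^{(\ell)}(0^+)\frac{x^\ell}{\ell!},
\]
which is $e^{-i\omega(0)t}$ times a polynomial.

\subsection{Special functions}

Let $J_{j,\ell}$ be the solution with $g_j=t_+^\ell/\Gamma(\ell+1)$ and all other data zero:
\begin{equation}\label{e:J}
J_{j,\ell}(x,t)=\frac1{2\pi}\sum_{a\le N}\int_{\R+i\gamma}e^{ik_ax-i\tau t}\frac{c_{aj}(\tau)}{(-i\tau)^{\ell+1}}\,d\tau .
\end{equation}
Its \emph{order} is $\mu=m_j+n\ell$. In this definition we allow any real $\ell$ with $\mu\ge0$. Let $J^0_{j,\ell}$ be the same function for the principal problem. It satisfies $J^0_{j,\ell}(\varepsilon x,\varepsilon^nt)=\varepsilon^\mu J^0_{j,\ell}(x,t)$. For integer $\ell$ it is a linear combination of the functions $I_{\omega,\mu,a}$ of \cite{TB} with $\omega=\omega_nk^n$.

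For $y>0$ let $S_\ell(x,t;y)$ be the solution with IC $(x-y)_+^\ell/\ell!$ and zero BCs. It is the sum $I_\ell(x-y,t)+V_\ell(x,t;y)$ of a direct and a reflected wave,
\[
I_\ell(x,t)=\frac1{2\pi}\int\frac{e^{ikx-i\omega(k)t}}{(ik)^{\ell+1}}\,dk,\qquad
V_\ell(x,t;y)=\frac1{2\pi}\sum_{a\le N<b}\int_{\R+i\gamma}e^{ik_ax-ik_by-i\tau t}\frac{R_{ab}(\tau)}{(ik_b)^{\ell+1}}\,d\tau ,
\]
where the first contour is $\R$ indented below the origin. The following lemma is proved in Appendix~\ref{a:special}.

\begin{lemma}\label{l:special}
\begin{enumerate}
\item[(i)] $J_{j,\ell}$ vanishes for $t<0$ and is smooth for $x\ge0$, $t>0$. Away from the origin it is locally H\"older continuous, with exponents $1/2$ in $x$ and $1/(2n)$ in $t$. As $\rho=x+|t|^{1/n}\to0$,
\[
J_{j,\ell}=J^0_{j,\ell}+\bigo(\rho^{\mu+1}),\qquad J^0_{j,\ell}=\bigo(\rho^\mu).
\]
\item[(ii)] As $t\downarrow0$, $J_{j,\ell}=\bigo(t^{(\mu+1/2)/(n-1)})$ locally uniformly in $x>0$. The functions $V_\ell(x,t;y)$, for $x\ge0$, and $I_\ell(x-y,t)$, for $x<y$, are $\bigo(t^{(\ell+1/2)/(n-1)})$ locally uniformly in $x$. If $\cin=0$, these two are $\bigo(t^K)$ for every $K$.
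\end{enumerate}
\end{lemma}

\subsection{Frequency decomposition}\label{s:dyadic}

We work on a rectangle $Q=[0,L]\times[0,T]$ with arbitrary finite $L$ and $T$, on which constants may depend. Fix a smooth nonincreasing $\psi_1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi(\xi)=\psi_1(\xi)-\psi_1(2\xi)$ and $\psi_\lambda(\xi)=\psi(\xi/\lambda)$ for $\lambda=2,4,8,\dots$, so that $\sum_{\lambda\ge1}\psi_\lambda=1$. Inserting $\psi_\lambda(|k|)$ in \eqref{e:u}, and $\psi_\lambda(|\re\tau|^{1/n})$ in \eqref{e:v} and \eqref{e:w}, defines smooth functions $u_\lambda$, $v_\lambda$, $w_\lambda$. Their sums over $\lambda$ converge to $u$, $v$, $w$ as distributions. All estimates below are immediate for $\lambda=1$, so we take $\lambda\ge2$.

On each half of the support of the cutoff write $\tau=\pm(\lambda\xi)^n+i\gamma$, with $\frac12\le\xi\le2$. Call a function of $\xi$ an \emph{amplitude} if it and each of its $\xi$-derivatives are bounded uniformly in all other parameters. By \eqref{e:symbols}, the functions $k_a-\epsilon_a\lambda\xi$, $\lambda^{m_j}c_{aj}$ and $\lambda^{n-1}R_{ab}$ are amplitudes, where $\epsilon_a=z_a(\pm1+i0)$.

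Put $\iota_a=1$ if $\epsilon_a$ is real and $\iota_a=0$ otherwise. Since $z_a(\pm1+i\delta)=\epsilon_a(1\pm i\delta/n+\cdots)$, a real $\epsilon_a$ equals $\pm1$ if $a\le N$ and $\mp1$ if $a>N$. Moreover $\omega_n\epsilon_a^{n-1}=\pm1/\epsilon_a$. Hence
\begin{equation}\label{e:iota}
\iota_a\le\cout\quad(a\le N),\qquad \iota_b\le\cin\quad(b>N).
\end{equation}
For $x,y\ge0$ in a bounded set and some $c>0$ it follows that
\begin{equation}\label{e:exp}
e^{ik_ax}=e^{\pm i\iota_a\lambda\xi x-c(1-\iota_a)\lambda x}A_1,\qquad
e^{-ik_by}=e^{\pm i\iota_b\lambda\xi y-c(1-\iota_b)\lambda y}A_2,
\end{equation}
with amplitudes $A_1$, $A_2$.

We write $\K(X,Y)$ for any integral $\int e^{\pm i(X\xi-Y\xi^n)}A(\xi)\psi(\xi)\,d\xi$ in which $X,Y$ are real and $A$ is an amplitude. The pair $(X,Y)$ is \emph{stationary} if $Y\neq0$ and $n2^{-n}\le X/Y\le n2^n$.

\begin{lemma}\label{l:kernel}
We have $|\K|\le C(1+|X|+|Y|)^{-1/2}$. At nonstationary pairs, $|\K|\le C_K(1+|X|+|Y|)^{-K}$ for every $K$. Consequently, for $2\le p\le\infty$ and $1/p+1/p'=1$,
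\[
\|\K(\cdot,Y)\|_{L^{p'}}\le C(1+|Y|)^{1/2-1/p},\qquad \|\K(X,\cdot)\|_{L^{p'}}\le C(1+|X|)^{1/2-1/p},
\]
and the norms over the nonstationary pairs are $\bigo(1)$.
\end{lemma}

\begin{proof}
At a nonstationary pair the derivative of the phase is at least $c(|X|+|Y|)$ in modulus, and we integrate by parts. At a stationary pair the same bound holds for the second derivative. We then use van der Corput's lemma \cite[Ch.~VIII]{Stein}: if $\varphi$ is real and $|\varphi''|\ge\delta$ on an interval, then
\begin{equation}\label{e:vdC}
\Bigl|\int e^{i\varphi}A\Bigr|\le C\delta^{-1/2}\Bigl(\sup|A|+\int|A'|\Bigr).
\end{equation}
Integrating the two pointwise bounds gives the norms.
\end{proof}

Finally we recall some standard consequences of the Littlewood--Paley description of Besov spaces \cite[Ch.~6]{BL}. Let $f$ have norm at most $1$ in $B^s_{p,\infty}$, and let $m>|s|+1$ be an integer. Take $\eta\in C_c^\infty(0,1)$ with integral $1$ and vanishing moments of orders $1,\dots,m-1$, and put $\eta_\Lambda(x)=\Lambda\eta(\Lambda x)$ for $\Lambda\ge1$. For $0<\varepsilon<1$,
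\begin{equation}\label{e:mollify}
\|f-f*\eta_\Lambda\|_{B^{s-\varepsilon}_{p,\infty}}\le C\Lambda^{-\varepsilon},\qquad \|f*\eta_\Lambda\|_{B^{s+\varepsilon}_{p,\infty}}\le C\Lambda^{\varepsilon}.
\end{equation}
If $s>0$, then $F_0=\Lambda^s(f-f*\eta_\Lambda)$ and $F_1=\Lambda^{s-m}(f*\eta_\Lambda)^{(m)}$ are bounded in $L^p$. If in addition $f$ is supported in $[0,L]$, $L\le\infty$, then they are supported in $[0,L+1]$, and
\begin{equation}\label{e:split}
\hat f(k)=\Lambda^{-s}\bigl(\hat F_0(k)+(\Lambda/ik)^m\hat F_1(k)\bigr),\qquad \im k\le0,\quad k\neq0 .
\end{equation}
Conversely, for $s>0$ and $\Lambda$ running over distinct powers of two,
\begin{equation}\label{e:synth}
\Bigl\|\sum f_\Lambda\Bigr\|_{B^s_{p,\infty}}\le C\sup_\Lambda\Lambda^s\bigl(\|f_\Lambda\|_{L^p}+\Lambda^{-m}\|f_\Lambda^{(m)}\|_{L^p}\bigr).
\end{equation}

\section{IBVP with zero boundary data}\label{s:zeroBC}

The size of each frequency component is governed by
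\begin{equation}\label{e:Omega}
\Omega_\lambda(x,t)=\cout\min(\lambda x,\lambda^nt)+\cin\,\lambda^nt\,\one_{\{\lambda^{n-1}t\le C_0\}},
\end{equation}
where $C_0$ is a large constant depending on $Q$ and $\omega$. Roughly, $\Omega_\lambda$ counts the oscillations of the data that can arrive together at $(x,t)$.

\begin{proposition}\label{p:IC}
Let $q_o=f\in\F_p^\sigma$, with $\sigma>0$ and $2\le p\le\infty$. Suppose that $f$ is supported in $[0,L]$ or that $p=2$. Then on $Q$, for all $\alpha,\beta\ge0$,
\[
|\partial_x^\alpha\partial_t^\beta(u_\lambda+v_\lambda)|\le C\lambda^{\alpha+n\beta-\sigma}(1+\Omega_\lambda)^\theta\|f\|_{\F_p^\sigma}.
\]
If $f$ is supported in $[0,L]$ and $\lambda^{n-1}t>C_0$, the left side is also at most $C_K\lambda^{-K}\|f\|_{L^1}$ for every $K$.
\end{proposition}

\begin{proof}
Differentiation multiplies the integrands by $\lambda^{\alpha+n\beta}$ times an amplitude, so we take $\alpha=\beta=0$. Let $\|f\|_{\F_p^\sigma}=1$. By \eqref{e:split} with $\Lambda=\lambda$, we may replace $f$ by $\lambda^{-\sigma-1/p}F$ with $\|F\|_{L^p}\le C$, at the cost of another amplitude. Suppose first that $F$ is supported in $[0,L+1]$.

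\emph{The direct wave.} Put $k=\epsilon\lambda\xi$ with $\epsilon=\pm1$. Then $u_\lambda$ is a sum of terms
\begin{equation}\label{e:direct}
\lambda^{-\sigma+1/p'}\int_0^{L+1}F(y)\int e^{i\epsilon\lambda\xi(x-y)-i\omega(\epsilon\lambda\xi)t}A(\xi)\psi(\xi)\,d\xi\,dy .
\end{equation}
By H\"older's inequality, each is at most $C\lambda^{-\sigma}$ times the $L^{p'}$ norm of the inner integral in the variable $\lambda y$.

If $\im\omega_n<0$, then $e^{-i\omega t}$ is $e^{-c\lambda^nt}$ times an amplitude. The inner integral is then $e^{-c\lambda^nt}\K(\lambda(x-y),0)$, whose norm is $\bigo(1)$.

If $\omega_n$ is real and $\lambda^{n-1}t>C_0$, the $\xi$-derivative of the exponent has modulus at least $c\lambda^nt$. Its higher derivatives are $\bigo(\lambda^nt)$, and the exponential is bounded. Integration by parts shows that the inner integral is $\bigo((\lambda^nt)^{-K})=\bigo(\lambda^{-K})$.

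If $\omega_n$ is real and $\lambda^{n-1}t\le C_0$, the lower-order terms of $\omega$ can be moved to the amplitude. The inner integral is then
\begin{equation}\label{e:free}
\K(\varsigma\lambda(x-y),\lambda^nt),\qquad \varsigma=\omega_n\epsilon^{n-1}=\pm1,
\end{equation}
and its norm is at most $C(1+\lambda^nt)^\theta$. This suffices if $\varsigma=-1$, for then $\cin=1$. If $\varsigma=1$, then $\cout=1$. In that case, since $y\ge0$, stationary pairs occur only when $\lambda^nt\le C\lambda x$, and the norm is at most $C(1+\min(\lambda x,\lambda^nt))^\theta$.

\emph{The reflected wave.} By \eqref{e:exp}, $v_\lambda$ is a sum of terms
\[
\lambda^{-\sigma+1/p'}\int_0^{L+1}F(y)\,e^{-c(1-\iota_b)\lambda y}\,\K\bigl(\lambda(\iota_ax+\iota_by),\lambda^nt\bigr)\,dy .
\]
If $\iota_b=0$, the exponential factor gives the bound $C\lambda^{-\sigma}$. If $\iota_b=1$, then $\cin=1$, and Lemma~\ref{l:kernel} gives $C\lambda^{-\sigma}(1+\lambda^nt)^\theta$. When $\lambda^{n-1}t>C_0$ no pair is stationary, and $\K=\bigo(\lambda^{-K})$.

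This proves the first assertion for compactly supported $f$. The second follows from the same kernel bounds, applied to $f$ instead of $F$.

\emph{Unbounded support.} Let $p=2$. The exponentials in \eqref{e:u} and \eqref{e:v} are bounded on $Q$. Hence $u_\lambda$ and $v_\lambda$ are bounded by sums of terms $C\lambda^{-\sigma-1/2}\int|\hat F(k)||dk|$, taken over real intervals or over the arcs traced by the $k_b$. These have length $\bigo(\lambda)$ and lie in $\im k\le0$. Since $\partial_\xi k_b=\epsilon_b\lambda+\bigo(1)$, their length inside any disk is at most a fixed multiple of its radius. For such arcs Carleson's embedding theorem \cite[Ch.~II]{Garnett} gives $\int|\hat F|^2|dk|\le C\|F\|_{L^2}^2$ for all $F\in L^2(\R^+)$. The Cauchy--Schwarz inequality now gives the bound $C\lambda^{-\sigma}$.
\end{proof}

\section{IBVP with zero initial data}\label{s:zeroIC}

The boundary data generate only outgoing and evanescent waves, so only the first term of \eqref{e:Omega} appears.

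\begin{proposition}\label{p:BC}
Let $g_j=h_j\in\F_p^{(\sigma-m_j)/n}$, with $\sigma>0$ and $2\le p\le\infty$. Then on $Q$
\[
|\partial_x^\alpha\partial_t^\beta w_\lambda|\le C\lambda^{\alpha+n\beta-\sigma}\bigl(1+\cout\min(\lambda x,\lambda^nt)\bigr)^\theta\sum_j\|h_j\|_{\F_p^{(\sigma-m_j)/n}}.
\]
\end{proposition}

\begin{proof}
Again let $\alpha=\beta=0$, and let the norms be at most $1$. Let $H_j$ be the convolution of $h_j$ with $e^{-t}\one_{\{t>0\}}$. Then $\tilde h_j=(1-i\tau)\tilde H_j$, and $H_j$ is bounded in $\F_p^{1+(\sigma-m_j)/n}$, a space of positive smoothness. Apply \eqref{e:split} to $H_j$, with $\Lambda=\lambda^n$ and $k=-\tau$. This writes $\tilde h_j$ as a sum of two terms $\lambda^{m_j-\sigma-n/p}A\tilde F$, where $A$ is an amplitude and $F$ is bounded in $L^p(\R^+)$. Therefore $w_\lambda$ is a sum of terms
\[
\lambda^{-\sigma+n/p'}\int_0^\infty F(t')\,e^{\gamma(t-t')}\,\K\bigl(\iota_a\lambda x,\lambda^n(t-t')\bigr)\,dt' .
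\]
Each is at most $C\lambda^{-\sigma}$ times the $L^{p'}$ norm of $\K(\iota_a\lambda x,Y)$ over $Y\le\lambda^nt$. This range contains stationary pairs only if $\iota_a=1$ and $\lambda x\le C\lambda^nt$. The claim follows from Lemma~\ref{l:kernel} and \eqref{e:iota}.
\end{proof}

\begin{remark}
Let $q_o=0$ and let the $g_j$ be piecewise $H^{m+1}$. Subtract the functions $J_{j,\ell}(x,t-t_\nu)$ that carry the jumps, and apply Proposition~\ref{p:BC} with $p=2$. It follows that $\partial_x^\alpha\partial_t^\beta q$ is continuous for $x\ge0$, $t\ne t_\nu$, whenever $\alpha+n\beta<n(m+\frac12)+m_0$. The regularity theorem in the appendix of \cite{TB} requires $\alpha<nm-(2N+2-n)$ for $x$-derivatives.
\end{remark}

\section{Expansions of all orders}\label{s:main}

We now combine the two previous sections. Recall $\rho$, $\theta$ and $\E$ from \eqref{e:rho}--\eqref{e:E}. The \emph{weight} of $(x-\bar x)^\alpha(t-\bar t)^\beta$ is $\alpha+n\beta$, and $\Pi$ denotes a polynomial whose terms have weight less than $\sigma$.

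\begin{theorem}\label{t:main}
Let the data be of class $(\sigma,p)$ with $\sigma>\theta$, and define $r$ for $t>0$ by
\begin{multline}\label{e:main}
q(x,t)=\sum_{m_j+n\ell<\sigma}\Bigl(d_{j,\ell}J_{j,\ell}(x,t)+\sum_{\nu\ge1}[g_j^{(\ell)}(t_\nu)]J_{j,\ell}(x,t-t_\nu)\Bigr)\\
+\sum_{\nu\ge1}\sum_{\ell<\sigma}[q_o^{(\ell)}(x_\nu)]S_\ell(x,t;x_\nu)+r(x,t).
\end{multline}
Then $r$ extends continuously to $x\ge0$, $t\ge0$, and has the following expansions as $(x,t)\to(\bar x,\bar t)$.
\begin{enumerate}
\item[(a)] At the corner, $r=P+\bigo(\rho^\sigma+\cin\E(t))$.
\item[(b)] If $\bar x>0$ and $\bar t=0$, then $r=\Pi+\bigo(\rho^\sigma+\E(t))$. Here $\partial_x^\alpha\partial_t^\beta\Pi=\partial_x^\alpha(-i\omega(-i\partial_x))^\beta r$ at $(\bar x,0)$ for $\alpha+n\beta<\sigma$.
\item[(c)] If $\bar x=0$ and $\bar t>0$, then $r=\Pi+\bigo(\rho^\sigma)$.
\item[(d)] Uniformly for $(\bar x,\bar t)\in Q$, $r=\Pi+\bigo(\rho^{\sigma-\theta})$.
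\end{enumerate}
In (b)--(d), but not in (a), the power of $\rho$ is multiplied by $\log(1/\rho)$ when its exponent is an integer. The implied constants are bounded by a multiple of the norms of the data.
\end{theorem}

\begin{proof}
\emph{Step 1: removal of the jumps.} The function $r-P$ is the weak solution with IC $f$ and with boundary data
\[
h_j+\Bigl(\sum_{\ell:\,m_j+n\ell<\sigma}\bigl(g_j^{(\ell)}(0^+)-d_{j,\ell}\bigr)\frac{t^\ell}{\ell!}-B_j(\partial_x)P(0,t)\Bigr)\one_{\{t>0\}}.
\]
By \eqref{e:defect}, the sum is a Taylor polynomial of $B_j(\partial_x)P(0,t)$. The second term is therefore a smooth multiple of $t_+^{\ell'}$, for a nonnegative integer $\ell'\ge(\sigma-m_j)/n$. We absorb it into $h_j$ and cut off after time $T$, so that $h_j\in\F_p^{(\sigma-m_j)/n}$.

Next write $f=f_1+f_2+f_3$. Here $f_1\in\F_p^\sigma$ has compact support, $f_2\in\F_2^\sigma$, and $f_3$ is smooth, zero for $x\le1$ and a polynomial for large $x$. A derivative of $f_3$ lies in $C_c^\infty(\R^+)$, so $\hat f_3$ decreases rapidly as $k\to\infty$ in $\im k\le0$. By \eqref{e:u} and \eqref{e:v}, with the contour in \eqref{e:u} indented below the origin, $f_3$ generates a solution that is smooth on $Q$. A smooth solution has the Taylor coefficients stated in (b), so this one vanishes to infinite order at the corner.

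It remains to treat the data $(f_1,h_j)$ and $(f_2,0)$, the latter with $p=2$ and $\theta=0$. Enlarge $L$ so that $f_1$ is supported in $[0,L]$. In both cases the solution is $r^\flat=\sum r_\lambda$, with $r_\lambda=u_\lambda+v_\lambda+w_\lambda$, and Propositions~\ref{p:IC} and~\ref{p:BC} give
\begin{equation}\label{e:pieces}
|\partial_x^\alpha\partial_t^\beta r_\lambda|\le C\lambda^{\alpha+n\beta-\sigma}(1+\Omega_\lambda)^\theta .
\end{equation}
Since $\Omega_\lambda\le C\lambda$ and $\sigma>\theta$, the series converges uniformly on $Q$.

\emph{Step 2: Taylor expansion.} Let $\bar x\bar t=0$ and let $\rho$ be small. Near $(\bar x,\bar t)$ we have $\Omega_\lambda\le2\lambda^nt$ if $\bar t=0$, and $\Omega_\lambda\le\lambda x+C$ if $\bar t>0$. Thus $\Omega_\lambda$ is bounded at $(\bar x,\bar t)$ for all $\lambda$. For $\lambda\rho\le1$ it is bounded on the segment from $(\bar x,\bar t)$ to $(x,t)$.

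Let $\Pi_\lambda$ consist of the terms of weight less than $\sigma$ in the Taylor series of $r_\lambda$ at $(\bar x,\bar t)$. By \eqref{e:pieces} the series $\Pi=\sum\Pi_\lambda$ converges. For $\lambda\rho\le1$ we apply Taylor's theorem in the variables $(\lambda x,\lambda^nt)$. For $\lambda\rho>1$ we estimate $r_\lambda$ and $\Pi_\lambda$ separately. This gives
\begin{equation}\label{e:three}
|r^\flat-\Pi|\le C\sum_{\lambda\rho\le1}\lambda^{-\sigma}(\lambda\rho)^{\lceil\sigma\rceil}
+C\sum_{\lambda\rho>1}\lambda^{-\sigma}(\lambda\rho)^{\lceil\sigma\rceil-1}
+C\sum_{\lambda\rho>1}\lambda^{-\sigma}\Omega_\lambda(x,t)^\theta .
\end{equation}
The first two sums are $\bigo(\rho^\sigma)$, except that the first has a factor $\log(1/\rho)$ for integer $\sigma$.

In the third sum, the incoming part of $\Omega_\lambda$ is absent when $\bar t>0$. When $\bar t=0$, its terms with $\lambda^nt\le1$ contribute $\bigo(\rho^\sigma)$, and the others contribute at most
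\[
t^\theta\sum_{t^{-1/n}<\lambda\le(C_0/t)^{1/(n-1)}}\lambda^{n\theta-\sigma}=\bigo(\E(t)).
\]
When $\bar x=0$, the outgoing part of $\Omega_\lambda$ is at most $\lambda\rho$, and it contributes $\bigo(\rho^\sigma)$ because $\sigma>\theta$. When $\bar x>0$, we bound it by $\lambda^nt$ for $\lambda^{n-1}t\le C_0$ and by $L\lambda$ otherwise. The first range has just been estimated. The second gives $\bigo(t^{(\sigma-\theta)/(n-1)})$, which is $\bigo(\E(t))$. This proves the estimates in (b) and (c).

For (d), note that \eqref{e:pieces} holds with $\sigma-\theta$ in place of $\sigma$ and $0$ in place of $\Omega_\lambda$. The same argument then applies at every point of $Q$.

\emph{Step 3: the polynomial.} Let $\bar t=0$, and convolve the data with $\eta_\Lambda$. The new data vanish near $0$ and lie in the spaces $\F_p^\alpha$ for every $\alpha$. By \eqref{e:pieces} they generate a smooth solution, whose Taylor coefficients are as stated in (b) and vanish at the corner. Choose $\sigma'$ with $\lceil\sigma\rceil-1<\sigma'<\sigma$. By \eqref{e:mollify} the new data converge to the old ones in the norms of class $(\sigma',p)$ as $\Lambda\to\infty$. The coefficients of $\Pi$ are continuous in these norms by \eqref{e:pieces}, and so are the derivatives of the IC of order less than $\sigma$. This identifies $\Pi$ in (b), and shows that $\Pi=0$ at the corner. Hence (a) holds for noninteger $\sigma$.

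\emph{Step 4: integer $\sigma$ at the corner.} Since $\Pi=0$, the low-frequency part $\sum_{\lambda\rho\le1}r_\lambda(x,t)$ is bounded by the first two sums in \eqref{e:three}. For every noninteger $\sigma>0$ it is therefore at most $C\rho^\sigma$ times the norm of the data. This bound does not require $\sigma>\theta$. For integer $\sigma$, split the data by \eqref{e:mollify}, with $\Lambda=\rho^{-1}$ for the IC and $\Lambda=\rho^{-n}$ for the BCs. One part has norm $\bigo(\rho^{1/2})$ in the class $(\sigma-\frac12,p)$, and the other has norm $\bigo(\rho^{-1/2})$ in the class $(\sigma+\frac12,p)$. So the low-frequency part is again $\bigo(\rho^\sigma)$. The high frequencies were estimated in Step~2.
\end{proof}

Lemma~\ref{l:special}(ii) shows when the terms of \eqref{e:main} that belong to distant jumps can be absorbed in the error. At the corner this is always possible if $\cin=0$.

\section{Optimality of the expansions}\label{s:sharp}

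\begin{theorem}\label{t:sharp}
For every problem \eqref{e:PDE}, \eqref{e:data} the following hold.
\begin{enumerate}
\item[(i)] In Theorem~\ref{t:main}(a)--(c), the term in $\rho^\sigma$ cannot be replaced by $o(\rho^\sigma)$.
\item[(ii)] If $\sum_{m_j+n\ell<\sigma}d_{j,\ell}J_{j,\ell}$ equals a polynomial plus $\bigo(\rho^\sigma)$ at the corner, then every $d_{j,\ell}$ is zero.
\item[(iii)] Let $0<\sigma\le n\theta$. Suppose that $\bar x>0$, or that $\bar x=0$ and $\cin=1$. There is a compactly supported $q_o\in\F_p^\sigma$, vanishing on one side of $\bar x$, such that the solution with zero BCs satisfies
\[
\limsup_{t\downarrow0}\frac{|q(\bar x+t^{1/n},t)|}{\E(t)}>0 .
\]
\item[(iv)] Let $0<\sigma\le\theta$ and $\cout=1$. There are $g_j\in\F_p^{(\sigma-m_j)/n}$ such that the solution with zero IC is not in $L^\infty$ of any open subset of the quarter plane.
\end{enumerate}
\end{theorem}

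For $\sigma>\theta$ the data in (iii) have $r=q$, and the expansion about $(\bar x,0)$ in Theorem~\ref{t:main} consists of the error alone. So the term $\E(t)$ is attained whenever it is larger than $t^{\sigma/n}$. For $\sigma\le\theta$ we have $\E(t)\ge1$ for small $t$. In that case (iii) and (iv) show that the solution need not tend to zero at the corner, although $P$, all jumps and all $d_{j,\ell}$ vanish. Hence the condition $\sigma>\theta$ is necessary for every equation.

\begin{proof}
(i) For (a) and (b), take $q_o=(x-\bar x)_+^\sigma$ times a cutoff, with zero BCs, and set $t=0$. For (c), take $q=J_{0,\ell}(x,t-\bar t)$ with $\ell=(\sigma-m_0)/n$. This function vanishes for $t<\bar t$, so $\Pi=0$. By Lemma~\ref{l:special}(i) it is not $o(\rho^\sigma)$.

(ii) The orders $m_j+n\ell$ are distinct. Suppose that $\mu$ is the smallest one with $d_{j,\ell}\ne0$. Evaluate the sum at $(\varepsilon x,\varepsilon^nt)$, divide by $\varepsilon^\mu$ and let $\varepsilon\to0$. By Lemma~\ref{l:special}(i), $J^0_{j,\ell}$ is then a polynomial in the quarter plane. A polynomial solution that vanishes at $t=0$ is zero. This contradicts $\partial_x^{m_j}J^0_{j,\ell}(0,t)=t^\ell/\ell!$.

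\smallskip
For (iii) and (iv) we have $\theta>0$, so $\omega_n=\pm1$. We need two tools. The first is the bound
\begin{equation}\label{e:apriori}
|q(x,t)|\le C\Bigl(\|q_o\|_{H^1(\R^+)}+\sum_j\|g_j\|_{C^1[0,t]}\Bigr),\qquad (x,t)\in Q,\quad t>0.
\end{equation}
It follows from Theorem~\ref{t:main} with $(\sigma,p)=(\frac12,2)$ and the local boundedness of $J_{0,0}$, after continuing each $g_j$ as a constant beyond time $t$. The second is the family of exact solutions
\[
U_\lambda(x,t)=\int e^{i\epsilon\lambda\xi(x-x_*)-i\omega(\epsilon\lambda\xi)(t-t_*)}\psi(\xi)\,d\xi,\qquad\epsilon=\pm1,
\]
which take the value $\int\psi>0$ at $(x_*,t_*)$. Put $\varsigma=\omega_n\epsilon^{n-1}$. As in \eqref{e:free}, while $\lambda^{n-1}|t-t_*|$ is bounded we have, for all real $x$,
\begin{equation}\label{e:packet}
\partial_x^\alpha\partial_t^\beta U_\lambda=\lambda^{\alpha+n\beta}\K\bigl(\varsigma\lambda(x-x_*),\lambda^n(t-t_*)\bigr).
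\end{equation}

(iii) If $\bar x=0$, choose $\epsilon$ so that $\varsigma=-1$. Otherwise take either sign. Fix $\delta$ with $\frac1n<\delta<\frac1{n-1}$, and a small $c_1>0$. For small $t_*$ put $x_*=\bar x+t_*^{1/n}$, and consider the dyadic $\lambda$ with
\begin{equation}\label{e:range}
t_*^{-\delta}\le\lambda\le c_1t_*^{-1/(n-1)}.
\end{equation}
Call a quantity \emph{negligible} if it is $\bigo(t_*^K)$ for every $K$. Both $Y_\lambda=\lambda^nt_*$ and $\lambda x_*$ exceed a positive power of $1/t_*$. So on $t=0$ and on $x=0$, the nonstationary values of \eqref{e:packet} are negligible.

On the segment $x=0$, $0\le t\le t_*$, no pair is stationary. For $\varsigma=-1$ this follows from the signs, and for $\varsigma=1$ from the smallness of $c_1$. On $t=0$ the stationary pairs fill an interval on which $-\varsigma(x-x_*)$ is comparable to $\lambda^{n-1}t_*$. This last quantity is much larger than $t_*^{1/n}$ and at most $c_1^{n-1}$. Let $\phi_\lambda$ be a cutoff on the same scale that equals $1$ on the interval. We can take it supported in $(\bar x,\bar x+1)$ if $\varsigma=-1$, and in $(0,\bar x)$ if $\varsigma=1$.

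Put $f_\lambda=\phi_\lambda U_\lambda(\cdot,0)$. By \eqref{e:apriori}, the solution with IC $f_\lambda$ and zero BCs differs negligibly from $U_\lambda$ at $(x_*,t_*)$. By Lemma~\ref{l:kernel}, for every $m\ge0$,
\[
\|f_\lambda^{(m)}\|_{L^p}\le C\lambda^mY_\lambda^{-1/2}(Y_\lambda/\lambda)^{1/p}=C\lambda^{m-1/p}Y_\lambda^{-\theta}.
\]
Hence, by \eqref{e:synth}, the sum $f^{t_*}=\sum\lambda^{-\sigma}Y_\lambda^\theta f_\lambda$ over the range \eqref{e:range} is bounded in $\F_p^\sigma$. Up to a negligible error, its solution at $(x_*,t_*)$ equals
\[
\Bigl(\int\psi\Bigr)\,t_*^\theta\sum\lambda^{n\theta-\sigma}\ge c\,\E(t_*).
\]
For $\sigma<n\theta$ this bound comes from the last term. For $\sigma=n\theta$ it comes from the number of terms, which is comparable to $\log(1/t_*)$.

Now let $t_*$ run through a sequence decreasing rapidly to zero, chosen inductively, and put $q_o=\sum f^{t_*}$. We make the ranges \eqref{e:range} disjoint, so that $q_o\in\F_p^\sigma$ by \eqref{e:synth}. Consider one point $(x_*,t_*)$ of the sequence. The earlier summands generate a smooth solution that vanishes to infinite order at $(\bar x,0)$. They contribute less than $c\E(t_*)/4$ if $t_*$ is chosen small enough. By the last assertion of Proposition~\ref{p:IC}, the value of the solution at $(x_*,t_*)$ is bounded by a multiple of the $L^1$ norm of the IC. The $L^1$ norms of the later summands can be made as small as we please, so they too contribute less than $c\E(t_*)/4$. This proves (iii).

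(iv) Choose $\epsilon$ so that $\varsigma=1$, and fix $x_*,t_*>0$. For large $\lambda$ put $\delta_\lambda=2^{n+1}x_*\lambda^{1-n}$. Let $\phi_\lambda(t)$ be a cutoff on this scale, supported in $|t-t_*|<\delta_\lambda$ and equal to $1$ for $|t-t_*|\le\delta_\lambda/2$. Define $W_\lambda$ like $U_\lambda$, with the extra factor $i/\omega(\epsilon\lambda\xi)$, so that $\partial_tW_\lambda=U_\lambda$. Put
\[
G_{j,\lambda}=\phi_\lambda\,B_j(\partial_x)W_\lambda(0,\cdot),\qquad g_{j,\lambda}=G_{j,\lambda}' .
\]
By Lemma~\ref{l:kernel},
\[
\|G_{j,\lambda}^{(m)}\|_{L^p}\le C\lambda^{m_j-n+nm-1/2}\delta_\lambda^{1/p}\le C\lambda^{m_j-n+nm-n/p-\theta}.
\]
Thus \eqref{e:synth}, with $\Lambda=\lambda^n$, shows that all finite sums $\sum\lambda^{\theta-\sigma}G_{j,\lambda}$ are uniformly bounded in $\F_p^{1+(\sigma-m_j)/n}$. Their derivatives $\sum\lambda^{\theta-\sigma}g_{j,\lambda}$ are uniformly bounded in $\F_p^{(\sigma-m_j)/n}$.

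The solution with zero IC and boundary data $g_{j,\lambda}$ vanishes until time $t_*-\delta_\lambda$. For $x\ge0$ and $\delta_\lambda/2\le t_*-t\le\delta_\lambda$ no pair in \eqref{e:packet} is stationary. Applying \eqref{e:apriori} from time $t_*-\delta_\lambda$, we find that this solution differs from $U_\lambda$ at $(x_*,t_*)$ by $\bigo(\lambda^{-K})$. Since $\sum\lambda^{\theta-\sigma}=\infty$, there is a bounded family of data whose solutions are smooth and arbitrarily large at $(x_*,t_*)$.

For a disk $D$ in the open quarter plane and $M\in\mathbb N$, consider the data with $\|q\|_{L^\infty(D)}\le M$. They form a convex symmetric subset of $\prod_j\F_p^{(\sigma-m_j)/n}$. It is closed, because \eqref{e:w} depends continuously on the data as a distribution. By the above it contains no ball about $0$, so it is nowhere dense. Baire's theorem, applied to all $M$ and to a countable base of disks, proves (iv).
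\end{proof}

\section{Examples and the corner profile}\label{s:examples}

\subsection{The leading term at the corner}

Suppose that $m_0=0$, so that $g_0$ is a Dirichlet datum, and define $\Phi$ by $J^0_{0,0}(x,t)=\Phi(x/t^{1/n})$. The profile $\Phi$ depends only on $n$, $\omega_n$ and the orders $m_j$. Theorem~\ref{t:main}(a) and Lemma~\ref{l:special} give the following.

\begin{corollary}\label{c:corner}
If $m_0=0$ and the data are of class $(\sigma,p)$ with $\theta<\sigma\le1$, then at the corner
\[
q(x,t)=q_o(0^+)+\bigl(g_0(0^+)-q_o(0^+)\bigr)\Phi(x/t^{1/n})+\bigo\Bigl(\rho^\sigma+\cin\bigl(\E(t)+t^{1/(2n-2)}\bigr)\Bigr).
\]
The term $t^{1/(2n-2)}$ is absent if $q_o$ has no jump in $x>0$.
\end{corollary}

For instance, compactly supported piecewise Lipschitz data are of class $(1,\infty)$. For this class the optimal errors in the three examples of \cite{TB} are
\begin{center}
\begin{tabular}{ll}
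linear Schr\"odinger:&$\bigo(x+t^{1/2}\log(1/t))$,\\
Airy 1:&$\bigo(x+t^{1/4})$,\\
Airy 2:&$\bigo(x+t^{1/3})$.
\end{tabular}
\end{center}
For every equation with real $\omega_n$, the leading term is correct for all H\"older data of class $(\sigma,\infty)$ if and only if $\sigma>\frac12$. In terms of $g_0$, the critical H\"older exponent is $1/(2n)$ whenever $\cout=1$.

\subsection{A closed form for the profile}

At $\tau=i$ write $iz_a=-\varrho_a$ for $a\le N$. Then $\arg\varrho_a=\vartheta+\pi(2a-N-1)/n$ for some $\vartheta$. Since $z_a$ stays in the upper half plane for $0<\arg\tau<\pi$, we have $|\arg\varrho_a|\le\frac\pi2-\frac\pi{2n}$. For even $n$ this gives $|\vartheta|\le\pi/(2n)$. For odd $n$ the number $\varrho_a^n$ is real, so the set of the $\varrho_a$ is symmetric under conjugation and $\vartheta=0$.

\begin{proposition}\label{p:mellin}
If $m_0=0$, then for $0<\re s<\frac12$
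\begin{equation}\label{e:mellin}
\int_0^\infty x^{s-1}\Phi(x)\,dx=\frac{\Gamma(s)\,e^{-is\vartheta}}{\Gamma(1+s/n)}\prod_{j=1}^{N-1}\frac{\sin(\pi(s+m_j)/n)}{\sin(\pi m_j/n)} .
\end{equation}
\end{proposition}

\begin{proof}
We have $\Phi(x)=J^0_{0,0}(x,1)=J^0_{0,0}(1,x^{-n})$. By Lemma~\ref{l:special}(i), $\Phi$ is locally H\"older continuous and
\begin{equation}\label{e:ends}
\Phi(x)=1+\bigo(x^{1/2})\quad(x\to0),\qquad \Phi(x)=\bigo(x^{-1/2})\quad(x\to\infty).
\end{equation}
For the principal problem any $\gamma>0$ may be used in \eqref{e:J}. With $c_a=c_{a0}(i)$ we get
\[
\int_0^\infty e^{-t}\Phi(xt^{-1/n})\,dt=\sum_{a\le N}c_ae^{-\varrho_ax},\qquad \sum_{a\le N}c_a\varrho_a^{m_j}=\delta_{j0}.
\]
Multiply the first identity by $x^{s-1}$ and integrate. By Fubini's theorem, $\Gamma(1+s/n)$ times the left side of \eqref{e:mellin} equals $\Gamma(s)\sum c_a\varrho_a^{-s}$. Now $e^{is\vartheta}\sum c_a\varrho_a^{-s}$ and the product in \eqref{e:mellin} are both of the form $e^{-i\pi s(N-1)/n}$ times a polynomial of degree less than $N$ in $e^{2\pi is/n}$. They agree at the $N$ points $s=-m_j$, where $e^{2\pi is/n}$ takes distinct values. Hence they are equal.
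\end{proof}

\subsection{The Gibbs constant of the corner}

With IC $1$ and zero BCs, the principal problem has the solution $1-\Phi(x/t^{1/n})$. We determine its shape for large $n$.

\begin{theorem}\label{t:gibbs}
Let $\Phi_n$ be the profile of the canonical problem of order $n$, and put $b_n=(3n^2/\pi^2)^{1/3}$. As $n\to\infty$,
\[
1-\Phi_n\Bigl(\frac n\pi e^{z/b_n}\Bigr)\longrightarrow\int_{-\infty}^z\Ai(-y)\,dy,
\]
uniformly in $z\in\R$ and in the admissible leading coefficient $\omega_n$. In particular, if $-z_1=-2.338\ldots$ is the first zero of $\Ai$,
\[
\lim_{n\to\infty}\ \sup_{x>0}|1-\Phi_n(x)|=\frac13+\int_0^{z_1}\Ai(-y)\,dy=1.274\ldots .
\]
\end{theorem}

\begin{proof}
Let $G(s)$ be $s$ times the right side of \eqref{e:mellin}, with $m_j=j$. The multiplication and reflection formulas for the Gamma function give
\begin{equation}\label{e:G}
G(s)=n^se^{-is\vartheta}\prod_{l=N}^{n-1}\frac{\Gamma((l+s)/n)}{\Gamma(l/n)}\prod_{l=n-N+1}^{n-1}\frac{\Gamma(l/n)}{\Gamma((l-s)/n)} .
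\end{equation}
By \eqref{e:ends} and analytic continuation, the Mellin transform of $\Phi_n-\one_{(0,1)}$ is $(G(s)-1)/s$ for $|\re s|<\frac12$. Since $\Phi_n$ is locally H\"older continuous, Fourier inversion in $\log x$ gives
\begin{equation}\label{e:inversion}
\Phi_n(x)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\R x^{-iy}G(iy)\frac{dy}y
\end{equation}
for $x\ne1$, which suffices by continuity. Write $G(iy)=A(y)e^{i\varphi(y)}$ with $A>0$ and $\varphi(0)=0$.

\emph{The modulus.} Almost all the factors in \eqref{e:G} cancel in modulus, leaving
\[
A(y)=e^{y\vartheta}\prod_{l=N}^{n-N}\frac{|\Gamma((l+iy)/n)|}{\Gamma(l/n)} .
\]
If $n=2N-1$, then $A=1$. If $n=2N+1$, there are two factors, and $A$ decreases in $|y|$. If $n=2N$, then $A=e^{y\vartheta}(\cosh(\pi y/n))^{-1/2}$, which is log-concave and at most $\sqrt2$. In all cases $A$ and its total variation are bounded uniformly, and $A(y)=1+\bigo(|y|/n)$ for $|y|\le n$.

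\emph{The phase.} Let $a$ run over the $n-1$ numbers $l/n$ that occur in the two products in \eqref{e:G}. They lie in $[\frac13,1)$, and
\[
\varphi(y)=y\log n+\sum_a\im\log\Gamma(a+iy/n)
\]
is odd. Let $\Psi=\Gamma'/\Gamma$, so that $\Psi'(\zeta)=\sum_{m\ge0}(\zeta+m)^{-2}$. For $y>0$,
\begin{equation}\label{e:convex}
\varphi''(y)=\frac1{n^2}\sum_a\sum_{m\ge0}\frac{2(a+m)\,y/n}{((a+m)^2+y^2/n^2)^2}\ge c\min\Bigl(\frac y{n^2},\frac1y\Bigr).
\end{equation}
For the lower bound, keep the terms with $m=0$ if $y\le n$, and those with $y/n\le m\le3y/n$ if $y>n$. Next, for smooth $F$ the Riemann sum $\frac1n\sum_aF(a)$ equals $2\int_{1/2}^1F+\bigo(1/n)$. We have $2\int_{1/2}^1\Psi=-\log\pi$, $2\int_{1/2}^1\Psi''=-2\pi^2/3$ and $\varphi^{(5)}=\bigo(n^{-4})$. Taylor's theorem gives
\begin{equation}\label{e:cubic}
\varphi(y)=y\log\frac n\pi+\frac13\Bigl(\frac y{b_n}\Bigr)^3+\bigo\Bigl(\frac{|y|}n+\frac{|y|^3}{n^3}+\frac{|y|^5}{n^4}\Bigr).
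\end{equation}

\emph{The limit.} By \eqref{e:vdC} and \eqref{e:convex}, any interval contained in $Y\le|y|\le2Y$ contributes $\bigo(nY^{-3/2}+Y^{-1/2})$ to \eqref{e:inversion}, uniformly in $x$. For $M\ge1$, the region $|y|>Mb_n$ therefore contributes $\bigo(M^{-3/2}+n^{-1/3})$. In the remaining region put $y=b_n\xi$ and $x=(n/\pi)e^{z/b_n}$. By \eqref{e:cubic},
\[
\bigl|x^{-iy}G(iy)-e^{i(\xi^3/3-\xi z)}\bigr|\le C_Mn^{-1/3}|\xi|,\qquad|\xi|\le M .
\]
The integral representation of the Airy function gives
\[
\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\R e^{i(\xi^3/3-\xi z)}\frac{d\xi}\xi=1-\int_{-\infty}^z\Ai(-y)\,dy,
\]
since the two sides have the same derivative and equal $\frac23$ at $z=0$. By \eqref{e:vdC}, the region $|\xi|>M$ contributes $\bigo(M^{-3/2})$ to this integral as well. Letting $n\to\infty$ and then $M\to\infty$ proves the uniform convergence. The successive lobes of $\Ai(-y)$ have decreasing areas, so the modulus of the limit is largest at $z=z_1$.
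\end{proof}

\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Validity of the solution formula}\label{a:formula}

\begin{proof}[Proof of Proposition~\ref{p:formula}]
Let $\im\tau\ge\gamma$. Each root satisfies
\[
1\le\im\omega(k_a)-\im\omega(\re k_a)\le C|k_a|^{n-1}|\im k_a|,
\]
so $|\im k_a|\ge c/|\tau|$. The time transform of the IBVP is
\begin{equation}\label{e:ODE}
i(\omega(-i\partial_x)-\tau)\tilde q=q_o,\qquad B_j(\partial_x)\tilde q(0,\tau)=\tilde g_j(\tau).
\end{equation}
A tempered solution of the homogeneous equation is a combination of the $e^{ik_ax}$ with $a\le N$. The matrix $(B_j(ik_a))$ is invertible, so \eqref{e:ODE} has at most one tempered solution.

By residues, the Green's function on the line is
\begin{equation}\label{e:Green}
\mathcal G(x)=\sum_{a\le N}\frac{e^{ik_ax}}{\omega'(k_a)}\quad(x>0),\qquad \mathcal G(x)=-\sum_{b>N}\frac{e^{ik_bx}}{\omega'(k_b)}\quad(x<0).
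\end{equation}
The function $\tilde u=\mathcal G*q_o$ is the time transform of $u\one_{\{t>0\}}$. It is $C^{n-1}$ in $x$, and for $x\le0$ it equals $-\sum_{b>N}e^{ik_bx}\hat q_o(k_b)/\omega'(k_b)$. Hence \eqref{e:ODE} is solved by
\begin{equation}\label{e:resolvent}
\tilde q=\tilde u+\sum_{a\le N}e^{ik_ax}\Bigl(\sum_{b>N}R_{ab}\hat q_o(k_b)+\sum_jc_{aj}\tilde g_j\Bigr).
\end{equation}
Let $\mathcal H_K$ be the space of $f$ with $(1+x)^{-K}f\in L^2(\R^+)$. By the lower bound on $|\im k_a|$, the map $(q_o,\tilde g)\mapsto\tilde q$ is bounded from $\mathcal H_K\times\mathbb C^N$ to $\mathcal H_K$, with norm at most polynomial in $|\tau|$. It is also analytic in $\tau$.

We use the Paley--Wiener theorem in the following form. A Hilbert space valued function that is analytic in $\im\tau\ge\gamma$ and bounded there by $C|\tau|^Ke^{-T'\im\tau}$ is the transform of a distribution supported in $t\ge T'$.

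If the $g_j$ are tempered, this applies to \eqref{e:resolvent} with $T'=0$. The inverse transform is a weak solution, and it is given by \eqref{e:u}--\eqref{e:w}.

For uniqueness, let $q$ have zero data and let $0<T'<T$. Take $\phi\in C_c^\infty(-\infty,T)$ equal to $1$ near $[0,T']$. The transform of $\phi q$ solves \eqref{e:ODE} with $\tilde g_j=0$ and with the transform of $\phi'q$ in place of $q_o$. Since $\phi'q$ is supported in $t>T'$, both transforms are bounded in some $\mathcal H_K$ by $C|\tau|^{K'}e^{-T'\im\tau}$. Thus $q=0$ for $t<T'$. Existence for general $g_j$ follows by cutting them off at later and later times.
\end{proof}

\subsection{Estimates for the special functions}\label{a:special}

\begin{proof}[Proof of Lemma~\ref{l:special}]
(i) Decompose \eqref{e:J} as in Section~\ref{s:dyadic}. For $0\le x\le L$ and $|t|\le T$, the piece of frequency $\lambda$ is a sum of terms
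\[
\lambda^{-\mu}e^{-c(1-\iota_a)\lambda x}\K(\iota_a\lambda x,\lambda^nt).
\]
Its derivative $\partial_x^\alpha\partial_t^\beta$ is therefore at most
\begin{equation}\label{e:Jpiece}
C\lambda^{\alpha+n\beta-\mu}(1+\lambda x+\lambda^n|t|)^{-1/2}.
\end{equation}
Away from the origin this is $\bigo(\lambda^{\alpha+n\beta-1/2})$. Summing $\lambda^{-1/2}\min(1,\lambda|\Delta x|+\lambda^n|\Delta t|)$ over $\lambda$ gives the H\"older continuity. For $t$ bounded away from $0$ and large $\lambda$ no pair is stationary, which gives smoothness.

By \eqref{e:symbols}, $c_{aj}e^{ik_ax}=\tau^{-m_j/n}e^{iz_ax}F_{aj}(x,\tau^{-1/n})$ with $F_{aj}$ analytic near $(0,0)$. For small $\varepsilon$, move the contour in \eqref{e:J} to $\im\tau=\varepsilon^{-n}$ and rescale. This gives
\[
\varepsilon^{-\mu}J_{j,\ell}(\varepsilon x,\varepsilon^nt)=\frac1{2\pi}\sum_{a\le N}\int_{\R+i}e^{iz_ax-i\tau t}\,\frac{F_{aj}(\varepsilon x,\varepsilon\tau^{-1/n})}{\tau^{m_j/n}(-i\tau)^{\ell+1}}\,d\tau .
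\]
At $\varepsilon=0$ the right side is $J^0_{j,\ell}(x,t)$. On each dyadic piece, $F_{aj}(\varepsilon x,\varepsilon\tau^{-1/n})-F_{aj}(0,0)$ is $\varepsilon$ times an amplitude. We sum \eqref{e:Jpiece} on the set $x+|t|^{1/n}=1$. There $J^0_{j,\ell}$ is bounded, and the right side equals $J^0_{j,\ell}+\bigo(\varepsilon)$. Taking $\varepsilon=\rho$ completes the proof of (i).

(ii) By \eqref{e:Green}, for $x<y$ the time transform of $I_\ell(x-y,t)\one_{\{t>0\}}$ is
\[
-\sum_{b>N}\frac{e^{-ik_b(y-x)}}{\omega'(k_b)(ik_b)^{\ell+1}} .
\]
Thus each of the three functions is an integral over $\R+i\gamma$ that vanishes for $t<0$. Put $\mu=\ell$ for $I_\ell$ and $V_\ell$, and let $x$ lie in a compact subset of the stated range. By \eqref{e:exp}, each term of frequency $\lambda$ is either exponentially small in $\lambda$, or of the form $\lambda^{-\mu}\K(X,\lambda^nt)$ with $X$ positive and comparable to $\lambda$. For $I_\ell$ and $V_\ell$ the second type occurs only if $\cin=1$.

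For a given small $t>0$, stationary pairs occur only when $\lambda$ is comparable to $t^{-1/(n-1)}$. The number of such $\lambda$ is bounded, and they contribute $\bigo(\lambda^{-\mu-1/2})=\bigo(t^{(\mu+1/2)/(n-1)})$. Put $\Lambda=ct^{-1/(n-1)}$ with $c$ small. The nonstationary terms with $\lambda>\Lambda$ contribute $\bigo(t^K)$ for every $K$.

Let $Z$ be the sum of the pieces with $\lambda\le\Lambda$. None of them is stationary at any time in $[-1,t]$, so each time derivative of $Z$ is bounded there, uniformly in $\Lambda$. At times in $[-1,0]$ the full series converges to zero with all its derivatives. Hence the time derivatives of $Z$ at time $0$ are minus those of the remaining pieces, and are $\bigo(\Lambda^{-K})$. Taylor's theorem gives $Z=\bigo(t^K)$ for every $K$.
\end{proof}

\end{document}
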